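\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\ind{{\bf 1}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf A short proof of the unavoidability criterion\\ for censored stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mimica and Vondra\v{c}ek gave a series test for a collection of balls in a bounded $C^{1,1}$ open set to be hit almost surely by the censored $\alpha$-stable process, $\alpha\in(1,2)$. We derive their theorem directly from the estimates of the Green function and the Martin kernel. The proof rests on one elementary integral bound and Markov's inequality. It uses no capacities, Whitney cubes, Hardy inequality or Wiener-type criterion.
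\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J45; Secondary 31B15.

\noindent{\bf Keywords and phrases}: Censored stable process, unavoidable set, Green function

\section{Introduction}\label{s:intro}

A subset of the state space of a Markov process is called \emph{unavoidable} if the process, started at a given point outside the set, hits it with probability one. For Brownian motion in the unit disc or ball, unavoidable unions of disjoint closed balls were investigated in \cite{Ake,OCS,Don}. Gardiner and Ghergu \cite{GG} characterized them, under a separation condition, by the divergence of a series at almost every boundary point. Mimica and Vondra\v{c}ek \cite{MV} carried this characterization over to censored stable processes. The present paper gives a short proof of their result.

Throughout, $D\subset\R^d$, $d\ge2$, is a bounded $C^{1,1}$ open set, $\delta(x)=\mathrm{dist}(x,\partial D)$, and $\sigma$ is the surface measure on $\partial D$. For $\alpha\in(1,2)$, let $Y=(Y_t,\P_x)$ be the censored $\alpha$-stable process in $D$, that is, the symmetric $\alpha$-stable process deprived of its jumps out of $D$, see \cite{BBC}. We write $\zeta$ for its lifetime and $T_C=\inf\{t>0:\,Y_t\in C\}$.

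Consider pairwise disjoint closed balls $B_n=\overline B(x_n,r_n)\subset D$, $n\ge1$, with
$$
\delta_n:=\delta(x_n)\to0\qquad\text{and}\qquad \sup_{n\ge1}\frac{r_n}{\delta_n}<\frac12\, ,
$$
and put $A=\bigcup_{n\ge1}B_n$. One calls $D\setminus A$ a champagne subregion of $D$. A point $x_0\in D\setminus A$ is fixed, so that $A$ is unavoidable when $\P_{x_0}(T_A<\zeta)=1$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{MV}}]\label{t:main}
For a champagne subregion $D\setminus A$ of $D$ define
$$
S(z)=\sum_{n\ge1}\frac{\delta_n^{2\alpha-2}}{|x_n-z|^{d+\alpha-2}}\,r_n^{d-\alpha}\, ,\qquad z\in\partial D\, .
$$
\begin{itemize}
\item[(a)] If $A$ is unavoidable, then $S=\infty$ $\sigma$-a.e.
\item[(b)] If $S=\infty$ $\sigma$-a.e.\ and
\begin{equation}\label{e:sep}
\inf_{j\ne k}\frac{|x_j-x_k|}{r_k^{1-\alpha/d}\,\delta_k^{\alpha/d}}>0\, ,
\end{equation}
then $A$ is unavoidable.
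\end{itemize}
\end{theorem}

In the unit ball this leads to an integral test. For $a\in(0,1)$, let $N_a(x)$ count the centers $x_n$ lying in $B(x,a\delta(x))$.

\begin{theorem}[{\cite[Theorem 1.2]{MV}}]\label{t:ball}
Let $D\setminus A$ be a champagne subregion of $D=B(0,1)$ with $r_n=(1-|x_n|)\phi(|x_n|)$, where $\phi:[0,1)\to(0,1)$ is decreasing. Let $M:[0,1)\to[1,\infty)$ be increasing, with $M(1-t/2)\le cM(1-t)$ for some $c$ and all $t\in(0,1)$. Let $a\in(0,1)$ and $b>0$.
\begin{itemize}
\item[(a)] If $N_a(x)\le bM(|x|)$ on $D$ and $A$ is unavoidable, then
\begin{equation}\label{e:integral}
\int_0^1\frac{\phi(t)^{d-\alpha}M(t)}{1-t}\,dt=\infty\, .
\end{equation}
\item[(b)] If $N_a(x)\ge bM(|x|)$ on $D$, and \eqref{e:sep} and \eqref{e:integral} hold, then $A$ is unavoidable.
\end{itemize}
\end{theorem}
In this setting the denominator in \eqref{e:sep} equals $\phi(|x_k|)^{1-\alpha/d}(1-|x_k|)$.

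The proof of Theorem \ref{t:main} in \cite{MV}, which is the only one known to us, follows \cite{GG}. It reduces the problem to minimal thinness by means of the Martin representation and the equivalence of harmonic and surface measure. It then establishes a Wiener-type criterion and two quasi-additivity theorems for capacity: one over Whitney cubes, which depends on Hardy's inequality, and one over separated balls, which is applied after rescaling each cube.

None of these steps is needed here. For a point $z$ with $S(z)=\infty$ we write down a function supported in $A$ whose Green potential is at most a constant times the Martin kernel with pole $z$, and is comparable to that kernel at a prescribed point (Proposition \ref{p:hit}). Integration in $z$ then bounds the hitting probability of $A$ from below, and a zero-one law finishes the proof. The obstacle to such a direct construction is that the relevant potential of all the balls can be unbounded. However, the balls that are \emph{closer to the boundary than the point of evaluation} always make a bounded contribution (Proposition \ref{p:one-sided}). This is enough to estimate a double integral, since of any two points one is at least as close to the boundary as the other. Part (a) is a first moment argument.

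Several ingredients come from earlier work. The zero-one law is in Hansen and Netuka \cite[Proposition 2.3]{HN}, and Hansen \cite{H1,H2} used it to simplify the results of \cite{GG,MV2} on balls in the whole space. His papers are the closest to ours in spirit. They concern settings in which positive harmonic functions are constant, so they do not cover $Y$. Spreading the mass of small balls over larger disjoint balls is an idea of Aikawa and Borichev \cite{AB}; we use it in an elementary form similar to \cite[Lemma 4.2]{H2}. The double integral in Section \ref{s:hit} is essentially the Martin energy of Benjamini, Pemantle and Peres \cite{BPP} for the process conditioned to converge to $z$, so that section is an analytic version of the second moment method. Passing from bounded energy to a bounded potential by discarding part of the measure is a classical device. The deduction of Theorem \ref{t:ball} is a condensed version of the one in \cite{GG,MV}.

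Notation and constants: $f_1\lesssim f_2$ means $f_1\le Cf_2$, and $f_1\asymp f_2$ means $f_1\lesssim f_2\lesssim f_1$. Constants may depend on $D$, $\alpha$, $x_0$ and the collection of balls (in Section \ref{s:thm2} also on $a,b,c,q$), but never on variable points or indices. We set
$$
\beta=d+\alpha-2\, ,\qquad g(x)=\delta(x)^{\alpha-1}\, .
$$
Functions on $D$ vanish at the cemetery, so $\E_x[f(Y_T)]$ stands for $\E_x[f(Y_T);\,T<\zeta]$.

\section{Preliminaries about the censored process}\label{s:prelim}

We first state the three known results that will be used. A Borel function $h:D\to[0,\infty)$ is \emph{harmonic} if $h(x)=\E_x[h(Y_{\tau_U})]$ whenever $U$ is open, $\overline U\subset D$ and $x\in U$. Here $\tau_U=\inf\{t>0:\,Y_t\notin U\}$.

By \cite{BBC}, see in particular Theorem 1.1 there, $Y$ is a Hunt process on $D$ whose jump kernel is a constant multiple of $|x-y|^{-d-\alpha}$, and almost surely $\zeta<\infty$ and $Y_{\zeta-}\in\partial D$. Thus the exit times $\tau_k$ from $\{x\in D:\,\delta(x)>1/k\}$ satisfy
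\begin{equation}\label{e:tau}
\tau_k<\zeta\quad\text{and}\quad\tau_k\uparrow\zeta\qquad\text{a.s.}
\end{equation}

By \cite[Theorem 1.1]{CK}, the operator $Gf(x)=\E_x\int_0^\zeta f(Y_t)\,dt$ has a kernel satisfying
$$
G(x,y)\asymp\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^{\alpha-1}\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^{\alpha-1}|x-y|^{\alpha-d}\, ,\qquad x,y\in D\, .
$$
Both $|x-y|\vee\delta(x)$ and $|x-y|\vee\delta(y)$ are comparable to $\rho(x,y):=|x-y|+\delta(x)+\delta(y)$. The estimate can therefore be written as
\begin{equation}\label{e:green}
G(x,y)\asymp g(x)g(y)\Theta(x,y)\, ,\qquad \Theta(x,y):=|x-y|^{\alpha-d}\rho(x,y)^{2-2\alpha}\, .
\end{equation}
The function $\Theta$, an explicit substitute for Na\"{\i}m's kernel \cite{Nai}, is symmetric, and
\begin{equation}\label{e:theta}
\rho(x,y)^{-\beta}\le\Theta(x,y)\le|x-y|^{-\beta}\, .
\end{equation}

By \cite[Theorem 1.2]{CK}, the Martin kernel $M^D$ based at $x_0$ is continuous on $D\times\partial D$, each $M^D(\cdot,z)$ is harmonic, and
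\begin{equation}\label{e:martin}
M^D(x,z)\asymp g(x)|x-z|^{-\beta}\, ,\qquad x\in D,\ z\in\partial D\, .
\end{equation}

Next we record some elementary consequences. Since $\partial D$ is a compact $C^{1,1}$ surface, $\sigma(B(z,r))\asymp r^{d-1}$ for $z\in\partial D$ and $0<r\le\mathrm{diam}\,D$. This gives
\begin{equation}\label{e:surface}
\int_{\partial D}|x-z|^{-\beta}\,\sigma(dz)\asymp\delta(x)^{1-\alpha}\, ,\quad\text{that is,}\quad\int_{\partial D}M^D(x,z)\,\sigma(dz)\asymp1\, ,\qquad x\in D\, .
\end{equation}
Indeed, the set $\{2^k\delta(x)\le|x-z|<2^{k+1}\delta(x)\}$, $k\ge0$, contributes at most a constant times $(2^k\delta(x))^{1-\alpha}$ to the first integral, and for $k=0$ the reverse bound holds as well.

If $h$ is harmonic and $T$ is a stopping time, the strong Markov property gives $h(x)=\E_x[h(Y_{T\wedge\tau_k})]$ for large $k$. By \eqref{e:tau}, Fatou's lemma and bounded convergence,
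\begin{equation}\label{e:stop}
\E_x[h(Y_T)]\le h(x)\, ,\quad\text{with equality if $h$ is bounded and $T<\zeta$ $\P_x$-a.s.}
\end{equation}

\begin{lemma}\label{l:dom}
Let $K$ be relatively closed in $D$ and let $f\ge0$ be a Borel function vanishing off $K$. Then $Gf(x)=\E_x[Gf(Y_{T_K})]$ for $x\in D$. If $h$ is harmonic and $Gf\le h$ on $K$, then $Gf\le h$ on $D$.
\end{lemma}
\pf The identity follows from the strong Markov property, because $f(Y_t)=0$ for $0<t<T_K$. Since $Y_{T_K}\in K$ on $\{T_K<\zeta\}$, the second claim follows from the identity and \eqref{e:stop}. \qed

For $y\in\overline B(x_n,\delta_n/2)$, and in particular for $y\in B_n$, the triangle inequality yields
\begin{equation}\label{e:local}
\tfrac12\delta_n\le\delta(y)\le\tfrac32\delta_n\, ,\qquad\rho(x,y)\asymp\rho(x,x_n)\, ,\qquad|y-z|\asymp|x_n-z|
\end{equation}
for all $x\in D$ and $z\in\partial D$. As $\delta_n\to0$, the first relation shows that $A$ is relatively closed in $D$. Define
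$$
V=\sum_{n\ge1}r_n^{-\alpha}\ind_{B_n}\, ,\qquad\nu(dy)=g(y)^2V(y)\,dy\, .
$$
By \eqref{e:local} and \eqref{e:martin}, the series becomes an integral:
\begin{equation}\label{e:series}
S(z)\asymp\int_D|y-z|^{-\beta}\,\nu(dy)\asymp\int_Dg(y)M^D(y,z)V(y)\,dy\, .
\end{equation}

Part (a) of the next lemma is the zero-one law of \cite{HN}. Part (b) says that an unavoidable set is visited up to the lifetime.

\begin{lemma}\label{l:01}
Let $u(x)=\P_x(T_A<\zeta)$ and $L=\sup\{t>0:\,Y_t\in A\}$, where $\sup\emptyset=0$.
\begin{itemize}
\item[(a)] If $\inf_Du>0$, then $u\equiv1$.
\item[(b)] If $u(x_0)=1$, then $L=\zeta$ $\P_{x_0}$-a.s.
\end{itemize}
\end{lemma}
\pf (a) By \eqref{e:tau} and the strong Markov property,
$$
(1-u(x))\inf_Du\le\E_x[u(Y_{\tau_k});\,\tau_k<T_A]=\P_x(\tau_k<T_A<\zeta)\longrightarrow0\, .
$$
(b) Let $v=1-u$, and let $U$ be an open ball centered at $x_0$ with $\overline U\subset D\setminus A$. The jump kernel is bounded below on $D\times D$, so the strong Markov property and the L\'evy system formula give
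$$
0=v(x_0)\ge\E_{x_0}\big[v(Y_{\tau_U});\,Y_{\tau_U}\notin A\cup\overline U\,\big]\gtrsim\E_{x_0}[\tau_U]\int_{D\setminus(A\cup\overline U)}v(y)\,dy\, .
$$
Since $\E_{x_0}[\tau_U]>0$ and $U$ is arbitrarily small, $v=0$ a.e.\ on $D\setminus A$. Also $v=0$ in the interior of every $B_n$. Hence
$$
\E_{x_0}[\zeta-L]=\int_0^\infty\P_{x_0}(L\le t<\zeta)\,dt=\int_0^\infty\E_{x_0}[v(Y_t)]\,dt=Gv(x_0)=0\, .
$$
\qed

\section{One-sided potential estimate}\label{s:one-sided}

This section contains the only use of the separation condition. The condition allows us to compare $\nu$ with the measure $\delta(y)^{\alpha-2}dy$, which we treat first.

\begin{lemma}\label{l:lebesgue}
For all $x\in D$,
$$
\int_{\{y\in D:\,\delta(y)\le3\delta(x)\}}\Theta(x,y)\,\delta(y)^{\alpha-2}\,dy\lesssim1\, .
$$
\end{lemma}
\pf Put $t=\delta(x)$. On $B(x,t/2)$ the integrand is $\lesssim t^{-\alpha}|x-y|^{\alpha-d}$, so this ball contributes a bounded amount.

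Now let $|x-y|\ge t/2$ and $\delta(y)\le3t$. Then $\delta(y)\le t+|x-y|\le3|x-y|$. The set $\partial D\cap B(y,2\delta(y))$ has surface measure $\gtrsim\delta(y)^{d-1}$, and its points $z$ satisfy $|x-z|\le7|x-y|$ and $|y-z|<2\delta(y)\le6t$. Thus, by \eqref{e:theta},
$$
\Theta(x,y)\,\delta(y)^{\alpha-2}\lesssim\int_{\partial D\cap B(y,6t)}|x-z|^{-\beta}\,|y-z|^{\alpha-1-d}\,\sigma(dz)\, .
$$
Integrate in $y$. Since $\alpha>1$, we have $\int_{B(z,6t)}|y-z|^{\alpha-1-d}\,dy\asymp t^{\alpha-1}$. So Fubini's theorem and \eqref{e:surface} bound the result by a constant times $t^{\alpha-1}t^{1-\alpha}=1$. \qed

\begin{proposition}\label{p:one-sided}
If \eqref{e:sep} holds, then
\begin{equation}\label{e:one-sided}
C_0:=\sup_{x\in D}\int_{\{y\in D:\,\delta(y)\le\delta(x)\}}\Theta(x,y)\,\nu(dy)<\infty\, .
\end{equation}
In particular, $\nu(D)<\infty$.
\end{proposition}
\pf Choose $\eps\in(0,1/2)$ with $2\eps$ smaller than the infimum in \eqref{e:sep}. The balls
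$$
B_n^*=B\big(x_n,\,\eps\,r_n^{1-\alpha/d}\delta_n^{\alpha/d}\big)\subset B(x_n,\delta_n/2)
$$
are pairwise disjoint and have volume $|B_n^*|\asymp r_n^{d-\alpha}\delta_n^\alpha$. Fix $x\in D$. We have
\begin{equation}\label{e:riesz}
\int_{B_n}|x-y|^{\alpha-d}\,dy\lesssim r_n^d\,\big(r_n\vee|x-x_n|\big)^{\alpha-d}\, ,
\end{equation}
because $B_n\subset B(x,3r_n)$ if $|x-x_n|<2r_n$, and $|x-y|\ge|x-x_n|/2$ on $B_n$ otherwise.

There is at most one $n$ with $x\in B_n^*$. For this $n$, the inequality $\Theta(x,y)g(y)^2\le|x-y|^{\alpha-d}$ and \eqref{e:riesz} give $\int_{B_n}\Theta(x,y)\,\nu(dy)\lesssim1$. For every other $n$ we have $|x-y|\le2|x-x_n|$ on $B_n^*$, so \eqref{e:local} and \eqref{e:riesz} give
$$
\int_{B_n}\Theta(x,y)\,\nu(dy)\lesssim\Theta(x,x_n)\,\delta_n^{2\alpha-2}r_n^{d-\alpha}\asymp\Theta(x,x_n)\,\delta_n^{\alpha-2}|B_n^*|\lesssim\int_{B_n^*}\Theta(x,y)\,\delta(y)^{\alpha-2}\,dy\, .
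$$
If $B_n$ meets $\{\delta\le\delta(x)\}$, then $B_n^*\subset\{\delta\le3\delta(x)\}$ by \eqref{e:local}. Summing over these $n$ and applying Lemma \ref{l:lebesgue}, we obtain \eqref{e:one-sided}.

Finally, $\Theta$ is bounded below by a positive constant. Taking for $x$ a point where $\delta$ is largest shows that $\nu(D)<\infty$. \qed

\section{Hitting estimate for the Martin kernel}\label{s:hit}

We now turn the divergence of the series at a single boundary point into a lower bound that is uniform in the starting point.

\begin{proposition}\label{p:hit}
Assume \eqref{e:sep}. Then, for all $x\in D$ and all $z\in\partial D$ with $S(z)=\infty$,
$$
M^D(x,z)\lesssim\E_x\big[M^D(Y_{T_A},z)\big]\, ,
$$
with a constant independent of $x$ and $z$.
\end{proposition}
\pf Fix $x$ and $z$, and write $h=M^D(\cdot,z)$. The absolutely continuous measure $|y-z|^{-\beta}\nu(dy)$ has infinite mass by \eqref{e:series}. It has finite mass outside every neighborhood of $z$, since $\nu(D)<\infty$. By continuity, there is $\eta>0$ for which
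$$
m(dy)=\ind_{\{\eta\le|y-z|\le|x-z|\}}\,|y-z|^{-\beta}\,\nu(dy)
$$
is a probability measure. Note that $|y-z|^\beta m(dy)\le\nu(dy)$. Put
$$
\Phi(w)=|w-z|^\beta\int\Theta(w,y)\,m(dy)\, ,\qquad w\in D\, .
$$
We claim that
\begin{equation}\label{e:energy}
\int\Phi\,dm=\iint|w-z|^\beta\,\Theta(w,y)\,m(dw)\,m(dy)\le C_0+2^\beta(1+C_0)=:C_1\, .
\end{equation}
On $\{\delta(w)\le\delta(y)\}$ integrate first in $w$. By \eqref{e:one-sided} and the symmetry of $\Theta$, this part is at most $C_0$. On $\{\delta(y)<\delta(w)\}$ use the triangle inequality and \eqref{e:theta} to get
$$
|w-z|^\beta\,\Theta(w,y)\le2^\beta\big(|w-y|^\beta+|y-z|^\beta\big)\Theta(w,y)\le2^\beta\big(1+|y-z|^\beta\,\Theta(w,y)\big)\, ,
$$
and integrate first in $y$. By \eqref{e:one-sided} again, this part is at most $2^\beta(1+C_0)$. This proves \eqref{e:energy}.

By Markov's inequality, $m(\Phi\le2C_1)\ge1/2$. So there is a compact set $K\subset A\cap\overline B(z,|x-z|)$ with $m(K)\ge1/3$ on which $\Phi\le2C_1$. Define $f\ge0$, vanishing off $K$, by $g(y)f(y)\,dy=\ind_K(y)\,m(dy)$. By \eqref{e:green} and \eqref{e:martin},
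\begin{equation}\label{e:ratio}
\frac{Gf(w)}{h(w)}\asymp|w-z|^\beta\int_K\Theta(w,y)\,m(dy)\, ,\qquad w\in D\, .
\end{equation}
For $w\in K$ the right-hand side is at most $2C_1$. Hence $Gf\lesssim h$ on all of $D$, by Lemma \ref{l:dom}. For $w=x$ it is at least $4^{-\beta}/3$, by \eqref{e:theta}, because $\rho(x,y)\le4|x-z|$ for $y\in K$. Since $f$ vanishes off $A$, the identity in Lemma \ref{l:dom} now yields
$$
h(x)\lesssim Gf(x)=\E_x[Gf(Y_{T_A})]\lesssim\E_x[h(Y_{T_A})]\, .
$$
\qed

\section{Proof of Theorem \ref{t:main}}\label{s:thm1}

(a) Suppose that $A$ is unavoidable and that $\sigma(S<\infty)>0$. Choose a Borel set $F\subset\partial D$ with $\sigma(F)>0$ on which $S$ is bounded, and put
$$
h=\int_FM^D(\cdot,z)\,\sigma(dz)\, ,\qquad p=G(hV)\, .
$$
The function $h$ is strictly positive and harmonic, and it is bounded by \eqref{e:surface}. Since $\mathrm{dist}(x_0,A)>0$, we have $G(x_0,\cdot)\lesssim g$ on $A$. Therefore, by \eqref{e:series},
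\begin{equation}\label{e:finite}
\E_{x_0}\int_0^\zeta(hV)(Y_t)\,dt=p(x_0)\lesssim\int_FS\,d\sigma<\infty\, .
\end{equation}
For $x,y\in B_n$, the estimates \eqref{e:green}, \eqref{e:martin} and \eqref{e:local} give $G(x,y)\gtrsim r_n^{\alpha-d}$ and $h(y)\asymp h(x)$. Integrating over $y\in B_n$, we find that $h\lesssim p$ on $A$.

Let $T_k=\inf\{t>\tau_k:\,Y_t\in A\}$. By Lemma \ref{l:01}(b) and \eqref{e:tau}, $\P_{x_0}$-a.s.\ we have $T_k<\zeta$, $Y_{T_k}\in A$ and $T_k\to\zeta$. From \eqref{e:stop}, the strong Markov property and \eqref{e:finite} we conclude that
$$
0<h(x_0)=\E_{x_0}[h(Y_{T_k})]\lesssim\E_{x_0}[p(Y_{T_k})]=\E_{x_0}\int_{T_k}^\zeta(hV)(Y_t)\,dt\longrightarrow0\, ,
$$
a contradiction.

\medskip\noindent
(b) Proposition \ref{p:hit} applies to $\sigma$-a.e.\ $z$. Integrating in $z$ and using \eqref{e:surface} twice, we get for every $x\in D$
$$
1\lesssim\int_{\partial D}M^D(x,z)\,\sigma(dz)\lesssim\E_x\Big[\int_{\partial D}M^D(Y_{T_A},z)\,\sigma(dz);\ T_A<\zeta\Big]\lesssim\P_x(T_A<\zeta)\, .
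$$
By Lemma \ref{l:01}(a), $A$ is unavoidable. \qed

\section{Proof of Theorem \ref{t:ball}}\label{s:thm2}

For $0<s\le1$ put $\psi(s)=\phi(1-s)^{d-\alpha}$ and $\Lambda(s)=M(1-s)$, so that
$$
S(z)=\sum_{n\ge1}\Big(\frac{\delta_n}{|x_n-z|}\Big)^\beta\psi(\delta_n)\, .
$$
The function $\psi$ increases, while $\Lambda$ decreases and satisfies $\Lambda(s/2)\le c\Lambda(s)$ for $s<1$. Hence, for fixed $q\in(0,1)$, we have $(\psi\Lambda)(q^{i+1})\lesssim(\psi\Lambda)(s)\lesssim(\psi\Lambda)(q^i)$ whenever $q^{i+1}\le s\le q^i$ and $i\ge1$. It follows that, for any such $q$, \eqref{e:integral} is equivalent to
\begin{equation}\label{e:discrete}
\sum_{i\ge1}\psi(q^i)\Lambda(q^i)=\infty\, .
\end{equation}

\noindent
(a) By Theorem \ref{t:main}(a) and \eqref{e:surface},
$$
\sum_{n\ge1}\delta_n^{d-1}\psi(\delta_n)\asymp\int_{\partial D}S\,d\sigma=\infty\, .
$$
For $i\ge1$ take a maximal $a2^{-i-1}$-separated subset of the shell $\{x\in D:\,2^{-i-1}<\delta(x)\le2^{-i}\}$. By comparison of volumes it has $\lesssim2^{i(d-1)}$ points, and the balls $B(x,a\delta(x))$ around these points cover the shell. So the shell contains $\lesssim2^{i(d-1)}\Lambda(2^{-i})$ centers, and they contribute $\lesssim\psi(2^{-i})\Lambda(2^{-i})$ to the last sum. Only finitely many centers lie in none of these shells. Thus \eqref{e:discrete} holds with $q=1/2$.

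\medskip\noindent
(b) Take $q=(1-a)/(1+a)$ and $z\in\partial D$. For $i\ge1$ the ball $U_i=B((1-q^i)z,aq^i)$ contains at least $b\Lambda(q^i)$ centers, and
$$
(1+a)q^{i+1}=(1-a)q^i<\delta(y)\le|y-z|<(1+a)q^i\, ,\qquad y\in U_i\, .
$$
In particular the $U_i$ are pairwise disjoint, and
$$
S(z)\ge b\,q^\beta\sum_{i\ge1}\Lambda(q^i)\,\psi(q^{i+1})\gtrsim\sum_{i\ge2}\Lambda(q^i)\,\psi(q^i)=\infty\, .
$$
Theorem \ref{t:main}(b) shows that $A$ is unavoidable. \qed

\end{document}
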